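# Large deviations without irreducibility for randomly forced PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For dissipative PDEs driven by bounded noise, the Donsker–Varadhan large deviation principle (LDP) has been known, outside perturbative regimes, only for initial data in the support of the stationary measure. We prove it for all initial data, at the process level and with an explicit rate function. This answers a question of Chen and Xiang that was open even for parabolic equations with non-degenerate noise. The result follows from a theorem on Markov chains that assumes no irreducibility, no uniqueness of the stationary measure and no rate in the coupling condition. It also covers highly degenerate noise. The rate function is the Donsker–Varadhan entropy, restricted to measures whose communicating classes can be visited in succession. This restriction matters: we construct an exponentially mixing Schrödinger equation whose rate function depends on the initial datum and is not convex.

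## 1. Introduction

### 1.1. Previous results

Consider a dissipative PDE driven by bounded noise and observed at integer times. Suppose that it has a unique stationary measure $\mu_*$. The best known results on its empirical measures are the following.

- Jakšić, Nersesyan, Pillet and Shirikyan [JNPS1] proved the LDP, including the process level, for parabolic equations kicked in every mode. The initial law must be carried by $\operatorname{supp}\mu_*$. Their later criterion [JNPS2] requires a compact, approximately controllable phase space.
- Chen, Liu, Xiang and Zhang [CLXZ] treated general initial data for a damped wave equation. Their lower bound is local: it holds only on a subset of the measures.
- Chen and Xiang [CX] proved the full LDP for Lipschitz random dynamical systems on a compact space, under uniform irreducibility and a squeezing condition. This covers Schrödinger, wave and Navier–Stokes equations forced on their determining modes, again only on $\operatorname{supp}\mu_*$.

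In [CX, §4] it is asked whether the LDP holds for initial data outside $\operatorname{supp}\mu_*$, where irreducibility necessarily fails. The authors note that this is open even for parabolic equations with non-degenerate noise.

For bounded noise acting on only a few modes, exponential mixing is known [KNS, CXZ]. I know of no LDP in that setting, even on $\operatorname{supp}\mu_*$.

Without irreducibility, LDPs are known for discrete state spaces [Di, JW, Da1]. Daures [Da2] recently proved a weak LDP for chains on $\mathbb R^d$ with transition densities. He assumes that measures charging the complement of the communicating classes are superexponentially unlikely, and he leaves the identification of the rate function open. Our notion of admissible measure is modelled on these works. Their results do not apply to the equations above, whose transition probabilities are in general mutually singular.

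### 1.2. The general theorem

Let $(X,d)$ be a complete separable metric space and $P$ a Feller kernel on $X$, with iterates $P_n$. Let $\mathbb P_\mu$ be the law of the chain $\mathbf x=(x_0,x_1,\dots)\in X^{\mathbb N}$ with initial law $\mu$. With $T$ the shift, put
$$L_n=\frac1n\sum_{k<n}\delta_{x_k}\in\mathcal P(X),\qquad R_n=\frac1n\sum_{k<n}\delta_{T^k\mathbf x}\in\mathcal P(X^{\mathbb N}).$$
Spaces of measures carry the weak topology.

A *coupling at $(x,y)$* is a random pair $(x',y')$ with marginals $P(x,\cdot)$ and $P(y,\cdot)$. We assume that there are a compact set $K\subset X$ and constants $q\in(0,1)$, $\kappa\ge1$, $\delta_0>0$ such that the following hold.

**(A) Attraction.** For every bounded $B\subset X$ and $\epsilon>0$ there is $n_0$ such that $d(x_n,K)\le\epsilon$ holds $\mathbb P_x$-a.s. for all $x\in B$ and $n\ge n_0$.

**(L) Lipschitz coupling.** If $y\in K$ and $d(x,y)\le\delta_0$, some coupling at $(x,y)$ satisfies $d(x',y')\le\kappa\, d(x,y)$ a.s.

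**(S) Squeezing in probability.** For every $\gamma>0$ there is $\delta\in(0,\delta_0]$ such that, if $y\in K$ and $d(x,y)\le\delta$, some coupling at $(x,y)$ satisfies $\Pr\big(d(x',y')>q\,d(x,y)\big)\le\gamma$.

In the setting of [CX], (A) and (L) are automatic. The coupling hypothesis there is (S) with the stronger bound $C\,d(x,y)$ in place of $\gamma$.

Let $\mathcal A(\mu)$ be the set of points each of whose neighbourhoods is visited with positive $\mathbb P_\mu$-probability, time $0$ included. Write $x\to y$ if $y\in\mathcal A(\delta_x)$. This relation is a preorder, and we call its equivalence classes simply *classes*.

**Definition.** A measure $\sigma\in\mathcal P(X)$ is *$\mu$-admissible* if $\sigma(\mathcal A(\mu))=1$ and, for $\sigma\otimes\sigma$-a.e. $(y,z)$, either $y\to z$ or $z\to y$.

For $Q\in\mathcal P(X^{\mathbb N})$ let $\sigma_Q$ be the time-zero marginal. If $Q$ is shift-invariant, extend it to two-sided sequences $(y_k)$. Its Donsker–Varadhan entropy is
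$$\mathsf H(Q)=\int\operatorname{Ent}\big(Q(y_1\in\cdot\mid y_k,\ k\le0)\ \big|\ P(y_0,\cdot)\big)\,dQ,$$
where $\operatorname{Ent}$ is relative entropy. Set $\mathsf H(Q)=\infty$ if $Q$ is not shift-invariant, and put
$$I(\sigma)=\inf\{\mathsf H(Q):\sigma_Q=\sigma\}.$$
By [DV], this is the classical functional $\sup_{f\in C_b(X)}\int\log(e^f/Pe^f)\,d\sigma$.

**Theorem 1.** *Assume (A), (L) and (S). Let $\mu$ be any initial law with bounded support. Then under $\mathbb P_\mu$ the sequences $R_n$ and $L_n$ satisfy the LDP with the good rate functions*
$$\mathsf H_\mu(Q)=\begin{cases}\mathsf H(Q)&\text{if }\sigma_Q\text{ is }\mu\text{-admissible},\\ \infty&\text{otherwise},\end{cases}\qquad I_\mu(\sigma)=\begin{cases}I(\sigma)&\text{if }\sigma\text{ is }\mu\text{-admissible},\\ \infty&\text{otherwise}.\end{cases}$$
*That is, these functions have compact level sets, and for every Borel set $\Gamma$,*
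$$-\inf_{\Gamma^\circ}\mathsf H_\mu\le\liminf_{n\to\infty}\frac1n\log\mathbb P_\mu(R_n\in\Gamma)\le\limsup_{n\to\infty}\frac1n\log\mathbb P_\mu(R_n\in\Gamma)\le-\inf_{\overline\Gamma}\mathsf H_\mu,$$
*and likewise for $L_n$ and $I_\mu$.*

There may be uncountably many classes, but few of them matter.

**Theorem 2.** *Assume (A), (L) and (S).*

1. *For each $h<\infty$, only finitely many classes carry a probability measure $\sigma$ with $I(\sigma)\le h$.*
2. *Every $\sigma$ with $I(\sigma)<\infty$ is carried by the countably many classes obtained in this way.*
3. *For $V\in C_b(X)$ and $\mu$ with bounded support,*
$$\lim_{n\to\infty}\frac1n\log\mathbb E_\mu e^{V(x_0)+\dots+V(x_{n-1})}=\max_{\text{classes }C\subset\mathcal A(\mu)}\ \sup_{\sigma(C)=1}\Big(\int V\,d\sigma-I(\sigma)\Big).$$
*For fixed $V$, this limit takes only finitely many values as $\mu$ varies.*

### 1.3. Applications to PDEs

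Below, the random coefficients $\theta$ are independent, take values in $[-1,1]$, and have densities that do not depend on $n$. No regularity or positivity of the densities is required.

**(a) Schrödinger equation with localized damping and noise.** On $X=H^1(\mathbb T)$ consider
$$iu_t+u_{xx}+ia(x)u=|u|^{p-1}u+f+\eta.\tag{1.1}$$
Here $p\ge3$ is odd, $f\in L^2_{\rm loc}(\mathbb R;H^{1+s})$ is deterministic and $1$-periodic, $s>0$, and
$$\eta=\chi(x)\sum_{j\ge1,\,k\in\mathbb Z}b_{j,k}(\theta^n_{j,k,1}+i\theta^n_{j,k,2})\,\alpha_j(t-n)\,e_k(x),\qquad t\in[n,n+1).$$
The functions $a\ge0$ and $\chi$ are smooth, real and not identically zero. The $\alpha_j$ form an orthonormal basis of $L^2(0,1)$, and $e_k=e^{ikx}/\sqrt{2\pi}$. We assume that $\sum b_{j,k}^2\langle k\rangle^{2+2s}\le\mathbf B$ and that $b_{j,k}\ne0$ for $j,|k|\le N$. The case $f=0$ contains the setting of the Main Theorem of [CX].

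**(b) Kicked Navier–Stokes system.** In a smooth bounded planar domain with no-slip boundary condition, consider
$$u_t-\nu\Delta u+u\cdot\nabla u+\nabla p=f+\sum_{n\ge1}\delta(t-n)\sum_kb_k\theta^n_k\varphi_k,\qquad\operatorname{div}u=0.$$
Here $\nu>0$, $X$ is the usual $L^2$ space of divergence-free fields, $(\varphi_k)$ is an orthonormal basis of $X$, and $f\in L^2_{\rm loc}(\mathbb R;X)$ is $1$-periodic. We assume that $\sum b_k^2\le\mathbf B$ and that $b_k\neq0$ for $k\le N$.

**(c) Highly degenerate noise.** We consider two systems:

- equation (1.1) with $f=0$ and Haar noise on the two modes $1$ and $e^{ix}$, under the assumptions of [CXZ, Main Theorem];
- the Navier–Stokes system on $\mathbb T^2$ with Haar noise on a number of modes independent of the viscosity, under the assumptions of [KNS, Theorem 0.1].

**Theorem 3.** *In (a) and (b), let $N$ be large enough in terms of $\mathbf B$ and the deterministic data of the equation. Then in each of (a), (b) and (c) the chain $u(n)$ satisfies (A), (L) and (S) for a suitable equivalent norm. Hence the LDP of Theorem 1 holds for every initial datum $u_0\in X$.*

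The force $f$ is arbitrary and the noise may be arbitrarily small. In that regime the stationary measure is not assumed to be unique. The next theorem shows that admissibility is a real restriction even when it is unique.

**Theorem 4.** *Take $p=3$, $f=0$ and $\chi\equiv1$ in (1.1). There are a constant damping $a>0$, a noise and an initial datum $u_*$ with the following properties.*

1. *All $b_{j,k}$ are positive, and all densities are smooth and positive at $0$. In particular the hypotheses of [CX] hold, and the equation is exponentially mixing.*
2. *The rate function $I_{\delta_{u_*}}$ is not convex.*
3. *It is finite at some measures whose support is disjoint from $\operatorname{supp}\mu_*$.*

So the question of [CX] has a positive answer. However, the convexity of the rate function and its independence of the initial datum, both proved there on $\operatorname{supp}\mu_*$, fail outside that set. Unbounded noise, also discussed in [CX, §4], is not treated here.

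### 1.4. Method

The proofs in [JNPS1, CX] use Feynman–Kac semigroups and Kifer's criterion, which can only give convex rate functions. We return to the change-of-measure method of Donsker and Varadhan [DV] and add two ingredients.

- *No return* (Lemma 3.1). It is superexponentially unlikely that the chain spends a positive fraction of its time very near an invariant set and then leaves. This produces the ordering condition.
- *Shadowing of rare paths* (Proposition 4.1). Any ergodic process of finite entropy can be followed from an open set of initial points, at arbitrarily small extra entropy cost. The coupling is allowed to fail a small fraction of the time. This is why (S) needs no rate.

The use of squeezing couplings, and their construction from control, come from the theory of mixing; see [KS, KNS].

## 2. Preliminaries

Hypotheses (A), (L) and (S) are assumed in Sections 2–5. We write $\mathcal F_n$ for the $\sigma$-algebra generated by $x_0,\dots,x_n$.

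### Accessibility

Call a closed set $F$ *invariant* if $P(x,F)=1$ for all $x\in F$. For open $U$ let
$$D(U)=\{x:P_n(x,U)>0\text{ for some }n\ge0\}.$$
Each $P_n(\cdot,U)$ is lower semicontinuous, so $D(U)$ is open. Its complement is invariant by the Chapman–Kolmogorov relation.

The set $\mathcal A(\mu)$ is closed, and by separability the chain stays in it $\mathbb P_\mu$-a.s. Suppose that $y\in\mathcal A(\mu)$ and $y\to z$. For every open $U\ni z$, the set $D(U)$ is a neighbourhood of $y$, so $z\in\mathcal A(\mu)$. Thus $\to$ is transitive, and a class that meets $\mathcal A(\mu)$ is contained in it.

Fix a countable base $(U_i)$ of $X$. Then
$$y\not\to z\iff y\notin D(U_i)\text{ and }z\in D(U_i)\text{ for some }i.\tag{2.1}$$
In particular the relation $\to$ and the classes are Borel.

**Lemma 2.1.** *Hypothesis (A) also holds for the compact invariant set $Y=X\setminus D(X\setminus K)\subset K$.*

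*Proof.* Otherwise there are $\epsilon>0$, times $n_j\to\infty$, a bounded sequence $x^j$, and points $z_j\in\operatorname{supp}P_{n_j}(x^j,\cdot)$ with $d(z_j,Y)>\epsilon$. Here $d(\cdot,\emptyset)=\infty$. By (A), a subsequence of $z_j$ converges to some $z\notin Y$.

Then $P_m(z,U)>0$ for some $m$ and some set $U=\{d(\cdot,K)>\rho\}$ with $\rho>0$. The open set $\{P_m(\cdot,U)>0\}$ contains $z_j$ for infinitely many $j$. For these $j$ we have $P_{n_j+m}(x^j,U)>0$, contradicting (A). ∎

Replacing $K$ by $Y$, **we assume from now on that $K$ is invariant.**

### Entropy

We use three standard facts [DV; DZ, §6.5] and recall why they hold. Let $Q$ be shift-invariant and $\sigma=\sigma_Q$.

**(E1)** Put $\mathsf H_m(Q)=\operatorname{Ent}(Q|_{\mathcal F_m}\mid\mathbb P_\sigma|_{\mathcal F_m})$. By the chain rule, $\mathsf H_{m+1}-\mathsf H_m$ is the entropy of one step given $y_{-m},\dots,y_0$. This increases to $\mathsf H(Q)$. Hence $\mathsf H_m\le m\mathsf H$ and $\mathsf H_m/m\to\mathsf H$.

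**(E2)** If $\mathsf H(Q)<\infty$, the conditional law of $y_1$ given the past is $\phi(\dots,y_0,y_1)P(y_0,dy_1)$ for a Borel function $\phi$. We normalize $\phi$ so that this is a probability measure for every past. Then $\mathsf H(Q)=\int\log\phi\,dQ$. Since $t\log t\ge-1$, we also have $\int\log^+\phi\,dQ\le\mathsf H(Q)+1$.

**(E3)** Let $\mathsf H(Q)<\infty$, and let $Q=\int Q'\,\mathfrak m(dQ')$ be the ergodic decomposition. By the backward ergodic theorem, the ergodic component is a function of the past. So the same $\phi$ serves for $\mathfrak m$-a.e. $Q'$, and $\mathsf H(Q)=\int\mathsf H(Q')\,\mathfrak m(dQ')$.

**Lemma 2.2.** *If $\mathsf H(Q)<\infty$, then $\sigma_Q(K)=1$. If $Q$ is also ergodic, then $\sigma_Q$ is carried by a single class, denoted $C(Q)$.*

*Proof.* Let $\sigma=\sigma_Q$. By (E1), $Q\ll\mathbb P_\sigma$ on each $\mathcal F_n$. For bounded $B$ and large $n$, (A) therefore gives $Q(x_0\in B,\ d(x_n,K)>\epsilon)=0$. By stationarity, $\sigma(d(\cdot,K)>\epsilon)\le\sigma(X\setminus B)$. Hence $\sigma(K)=1$.

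Now let $Q$ be ergodic. If $F$ is invariant, then $Q(x_0\in F,\ x_1\notin F)=0$, so $\sigma(F)\in\{0,1\}$. Thus $\sigma(D(U_i))\in\{0,1\}$ for every $i$. On a set of full measure all the indicators $1_{D(U_i)}$ are then constant. By (2.1), this set lies in one class. ∎

### A metric

Give $X^{\mathbb N}$ the metric $\sum_k2^{-k-1}\min(1,d(x_k,y_k))$. Let $\|Q-Q'\|$ be the supremum of $\int f\,d(Q-Q')$ over $1$-Lipschitz functions $f$. This metrizes weak convergence, and
$$\|R_n(T^m\mathbf x)-R_n(\mathbf x)\|\le\frac mn,\qquad\|R_n(\mathbf x)-R_n(\mathbf y)\|\le\frac1n\Big(1+\sum_{k<n}\min(1,d(x_k,y_k))\Big).\tag{2.2}$$
Put $\widehat R_n=R_n(x_0,\dots,x_n,x_n,x_n,\dots)$. It is $\mathcal F_n$-measurable, and $\|\widehat R_n-R_n\|\le1/n$.

## 3. The upper bound

Let $\beta=\log(1/q)/\log(\kappa/q)\in(0,1]$.

**Lemma 3.1 (No return).** *Let $F\subset K$ be nonempty, closed and invariant. Let $\gamma\in(0,1)$, let $\delta$ be as in (S), and let $c>0$. Consider the event that, for some $t\le n$,*
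$$d(x_t,F)>\delta\quad\text{and}\quad\#\{k<t:d(x_k,F)\le\delta\}\ge cn.$$
*Under any initial law, this event has probability at most $2^n\gamma^{\beta cn}$.*

*Proof.* Put $\rho_k=d(x_k,F)$. When $\rho_k\le\delta$, apply (L) and (S) to $x_k$ and a nearest point $y\in F$. Since $P(y,F)=1$, on $\{\rho_k\le\delta\}$ we get
$$\rho_{k+1}\le\kappa\rho_k\ \text{ a.s.},\qquad\mathbb P(\rho_{k+1}>q\rho_k\mid\mathcal F_k)\le\gamma.$$
Call $k$ *bad* if $\rho_k\le\delta$ and $\rho_{k+1}>q\rho_k$. Any $j$ given indices are all bad with probability at most $\gamma^j$.

On the event in question, split $\{k<t:\rho_k\le\delta\}$ into maximal intervals $[k_1,k_2)$. Because $\rho_t>\delta$, each of them satisfies $\rho_{k_2}>\delta\ge\rho_{k_1}$. If such an interval contains $b$ bad indices, then $q^{k_2-k_1}(\kappa/q)^b>1$. This means that $b>\beta(k_2-k_1)$.

So at least $\beta cn$ indices below $n$ are bad. A union bound over the subsets of $\{0,\dots,n-1\}$ finishes the proof. ∎

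Define
$$\overline s(Q)=\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}\frac1n\log\mathbb P_\mu(\|R_n-Q\|<\epsilon),$$
and define $\underline s(Q)$ in the same way with $\liminf$.

**Proposition 3.2.** *For every $Q$ we have $\overline s(Q)\le-\mathsf H_\mu(Q)$.*

*Proof.* Since $\|T_*R_n-R_n\|\le1/n$, we have $\overline s(Q)=-\infty$ unless $Q$ is shift-invariant. So let $Q$ be shift-invariant, with $\sigma=\sigma_Q$.

*Entropy.* This step is classical. For $f\in C_b(X^{m+1})$ put $g(\mathbf x)=f(x_0,\dots,x_m)-\log\mathbb E_{x_0}e^f$. By the Feller property, $g$ is bounded and continuous. Moreover $\mathbb E_\mu(e^{g\circ T^k}\mid\mathcal F_k)=1$.

Split the indices $k<n$ into residue classes modulo $m$ and apply Hölder's inequality. This gives $\mathbb E_\mu\exp(\frac nm\int g\,dR_n)\le1$. By the inequalities of Chebyshev and Jensen,
$$\overline s(Q)\le-\frac1m\int g\,dQ\le-\frac1m\Big(\int f\,dQ-\log\mathbb E_\sigma e^f\Big).$$
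Optimizing over $f$ gives $\overline s(Q)\le-\mathsf H_m(Q)/m$. By (E1), $\overline s(Q)\le-\mathsf H(Q)$.

It remains to prove that $\overline s(Q)=-\infty$ when $\mathsf H(Q)<\infty$ and $\sigma$ is not $\mu$-admissible.

*Support.* If $\sigma(\mathcal A(\mu))<1$, then $\{Q':\sigma_{Q'}(\mathcal A(\mu))<1\}$ is an open neighbourhood of $Q$. Almost surely $R_n$ never lies in it.

*Order.* Suppose that incomparable pairs have positive $\sigma\otimes\sigma$-measure. By (2.1) and Lemma 2.2, two of the compact invariant sets $K\setminus D(U_i)$, say $F$ and $F'$, satisfy $\sigma(F\setminus F')>0$ and $\sigma(F'\setminus F)>0$. Choose $\rho,c>0$ with
$$\sigma(F\cap\{d(\cdot,F')>\rho\})>c,\qquad\sigma(F'\cap\{d(\cdot,F)>\rho\})>c.$$
Given $\gamma\in(0,1)$, take $\delta\le\rho$ as in (S), and define the open sets
$$O=\{d(\cdot,F)<\delta,\ d(\cdot,F')>\rho\},\qquad O'=\{d(\cdot,F')<\delta,\ d(\cdot,F)>\rho\}.$$
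If $R_n$ is close enough to $Q$, then $L_n(O)>c$ and $L_n(O')>c$. In that case let $t<n$ be the time of the last visit to $O\cup O'$.

If $x_t\in O'$, the event of Lemma 3.1 occurs for $F$. If $x_t\in O$, it occurs for $F'$. Hence $\overline s(Q)\le\log2+\beta c\log\gamma$. Now let $\gamma\to0$. ∎

## 4. Shadowing a process of finite entropy

**Proposition 4.1.** *For all $h<\infty$ and $\epsilon>0$ there is $r=r(h,\epsilon)>0$ with the following property. For every ergodic $Q$ with $\mathsf H(Q)\le h$ there is a point $y\in C(Q)\cap\operatorname{supp}\sigma_Q$ such that*
$$\inf_{d(x,y)<r}\mathbb P_x\Big(\|\widehat R_n-Q\|<\epsilon,\ \ x_t\in W\text{ for some }t\in[n,n+\epsilon n]\Big)\ge e^{-n(\mathsf H(Q)+\epsilon)}\tag{4.1}$$
*for every open $W$ with $\sigma_Q(W)>0$ and all sufficiently large $n$.*

*Proof.* Let $\mathfrak h(t)=-t\log t-(1-t)\log(1-t)$. Choose $0<\alpha\le\min(\epsilon,1/6)$ so small that
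$$\vartheta:=q(\kappa/q)^{2\alpha}<1,\qquad\alpha h+(1+\alpha)\big(\alpha+\mathfrak h(3\alpha)\big)\le\epsilon/2.$$
Choose $M>1$ with $(h+1)/(\alpha\log M)<1/4$. Let $\delta$ be given by (S) for $\gamma=\alpha/(2M)$, and set $r=\delta(q/\kappa)^2$. None of these constants depends on $Q$.

**Step 1: a one-step rule.** Let $\Delta=\{(x,y):y\in K,\ d(x,y)\le\delta\}$. For $(x,y)\in\Delta$, the laws of the couplings allowed by (S) form a nonempty compact subset of $\mathcal P(X^2)$. The same is true for (L).

By the Feller property and the portmanteau theorem, both set-valued maps have closed graphs. They therefore have Borel selections [Ke, Theorem 18.18]. Disintegrate the two selected couplings with respect to their second component.

Given $(x,y)\in\Delta$ and a point $y'$, draw $x^S$ and $x^L$ from these two conditional laws. Set
$$(x',b)=\begin{cases}(x^S,0)&\text{if }d(x^S,y')\le q\,d(x,y),\\(x^L,1)&\text{otherwise}.\end{cases}$$
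For $(x,y)\notin\Delta$, set $b=0$ and draw $x'$ from $P(x,\cdot)$.

Suppose that $y'$ has law $P(y,\cdot)$. Then each of $x^S$ and $x^L$ has law $P(x,\cdot)$. Therefore
$$\Pr(x'\in\cdot\,,\ b=i)\le P(x,\cdot)\quad(i=0,1),\qquad\Pr(b=1)\le\gamma,\tag{4.2}$$
and
$$d(x',y')\le q(\kappa/q)^b\,d(x,y)\quad\text{a.s., if }(x,y)\in\Delta.\tag{4.3}$$

**Step 2: the point $y$.** Let $\phi$ be as in (E2), and put $\phi_k=\phi\circ T^k$. Then $Q(\phi>M)\le(h+1)/\log M$. By the maximal ergodic inequality, the event
$$G_1=\big\{\#\{k<n:\phi_k>M\}\le\alpha n\text{ for all }n\big\}$$
has $Q$-probability greater than $3/4$.

Using also Birkhoff's theorem, we can fix a past $(y_k)_{k\le0}$ with $y:=y_0\in C(Q)\cap\operatorname{supp}\sigma_Q$, such that the conditional law $Q^-$ of the future $\mathbf y=(y_k)_{k\ge0}$ satisfies
$$Q^-(G_1)\ge\tfrac34,\qquad R_n(\mathbf y)\to Q\ \text{ a.s.},\qquad\frac1n\sum_{k<n}\log\phi_k\to\mathsf H(Q)\ \text{ a.s.}\tag{4.4}$$
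Under $Q^-$, the conditional law of $y_{k+1}$ given the earlier coordinates is $\phi_k\,P(y_k,\cdot)$.

**Step 3: two measures.** Fix $x$ with $d(x,y)<r$, and set $x_0=x$. At each step, first draw $y_{k+1}$. Then produce $(x_{k+1},b_k)$ from $(x_k,y_k,y_{k+1})$ by the rule of Step 1.

Let $\mathbf P$ be the resulting law when $y_{k+1}$ is drawn from $P(y_k,\cdot)$. Let $\mathbf Q$ be the law when it is drawn from $\phi_kP(y_k,\cdot)$. On the $\sigma$-algebra $\mathcal G_n$ generated by the first $n$ steps,
$$\frac{d\mathbf Q}{d\mathbf P}=\prod_{k<n}\phi_k.\tag{4.5}$$
Under $\mathbf Q$, the sequence $\mathbf y$ has law $Q^-$, whatever $x$ is.

Let $B_n=\sum_{k<n}b_k$, and let $A$ be an event depending on $x_0,\dots,x_n$. Iterating (4.2) gives, for each $\mathbf b\in\{0,1\}^n$,
$$\mathbf P\big(A\cap\{(b_0,\dots,b_{n-1})=\mathbf b\}\big)\le\mathbb P_x(A).$$
At most $e^{n\mathfrak h(3\alpha)}$ such patterns have $3\alpha n$ or fewer ones. So
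$$\mathbf P(A\cap\{B_n\le3\alpha n\})\le e^{n\mathfrak h(3\alpha)}\,\mathbb P_x(A).\tag{4.6}$$

**Step 4: the shadowing succeeds under $\mathbf Q$.** Put $b_k'=b_k1_{\{\phi_k\le M\}}$. By (4.2) and (4.5), $\mathbf Q(b'_k=1\mid\mathcal G_k)\le M\gamma=\alpha/2$. Since $1+(e-1)\alpha/2\le e^\alpha$, the process $\exp(\sum_{k<n}b_k'-\alpha n)$ is a $\mathbf Q$-supermartingale. It ever exceeds $e^2$ with probability at most $e^{-2}<1/4$.

Combining this with $Q^-(G_1)\ge3/4$, we see that the event
$$G=\{B_n\le2\alpha n+2\text{ for all }n\}$$
satisfies $\mathbf Q(G)\ge1/2$.

By (4.5), the bound (4.3) and the inclusions $y_k\in K$ hold $\mathbf Q$-a.s. By induction, on $G$ the pair $(x_n,y_n)$ never leaves $\Delta$, and
$$d(x_n,y_n)\le r\,q^n(\kappa/q)^{B_n}\le\delta\vartheta^n.\tag{4.7}$$

**Step 5: change of measure.** Let $n'=\lfloor(1+\alpha)n\rfloor$. Choose an open set $W'$ with $\sigma_Q(W')>0$ at positive distance from $X\setminus W$. Let $E_n$ be the event that
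$$\|R_n(\mathbf y)-Q\|<\epsilon/2,\qquad y_t\in W'\text{ for some }t\in[n,n'],\qquad\prod_{k<n'}\phi_k\le e^{n'(\mathsf H(Q)+\alpha)}.$$
By (4.4), $Q^-(E_n)\to1$. For the middle condition, note that the empirical measure of $y_n,\dots,y_{n'-1}$ also converges to $\sigma_Q$. Thus $\mathbf Q(G\cap E_n)\ge1/4$ for large $n$, uniformly in $x$.

Let $A_n$ be the event that $\|\widehat R_n(\mathbf x)-Q\|<\epsilon$ and that $x_t\in W$ for some $t\in[n,n']$. By (2.2) and (4.7), for large $n$ and uniformly in $x$, the event $G\cap E_n$ is a.s. contained in
$$A_n\cap\{B_{n'}\le3\alpha n'\}\cap\Big\{\prod_{k<n'}\phi_k\le e^{n'(\mathsf H(Q)+\alpha)}\Big\}\in\mathcal G_{n'}.$$
By (4.5) and (4.6),
$$\frac14\le e^{n'(\mathsf H(Q)+\alpha+\mathfrak h(3\alpha))}\,\mathbb P_x(A_n)\le e^{n(\mathsf H(Q)+\epsilon/2)}\,\mathbb P_x(A_n).$$
This gives (4.1) for large $n$. ∎

## 5. Proofs of Theorems 1 and 2

For a nonempty open set $U$ put
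$$J(U,Q,\epsilon)=\liminf_{n\to\infty}\frac1n\log\inf_{x\in U}\mathbb P_x(\|R_n-Q\|<\epsilon).$$
Let $z\in D(U)$. Then $P_m(z,U)>c$ for some $m$ and some $c>0$, and $W=\{P_m(\cdot,U)>c\}$ is an open neighbourhood of $z$. The Markov property and (2.2) give
$$J(W,Q,2\epsilon)\ge J(U,Q,\epsilon).\tag{5.1}$$

**Lemma 5.1.** *Let $Q=\sum_{i=1}^mt_iQ_i$, where $t_i>0$, $\sum t_i=1$, and the $Q_i$ are ergodic with finite entropy. Suppose that $C(Q_1)\to\dots\to C(Q_m)$. Then for every $\epsilon>0$ there is an open set $U$ meeting $C(Q_1)$ such that*
$$J(U,Q,\epsilon)\ge-\sum_it_i\mathsf H(Q_i)-\epsilon.$$

*Proof.* For $m=1$, apply Proposition 4.1 with $W=X$ and with $\epsilon/2$ in place of $\epsilon$.

For $m>1$, write $Q=t_1Q_1+(1-t_1)Q'$, and put $h'=\sum_{i\ge2}t_i\mathsf H(Q_i)/(1-t_1)$. By induction there is an open set $U'$ meeting $C(Q_2)$ with $J(U',Q',\epsilon)\ge-h'-\epsilon$.

Every point of $C(Q_1)\cap\operatorname{supp}\sigma_{Q_1}$ lies in $D(U')$. So (5.1) gives an open set $W$ with
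$$\sigma_{Q_1}(W)>0,\qquad J(W,Q',2\epsilon)\ge-h'-\epsilon.$$

Let $U$ be the ball provided by Proposition 4.1 for $Q_1$ and $\epsilon$. For large $\ell$, put $n=\lfloor t_1\ell\rfloor$ and $\tau=\min\{t\ge n:x_t\in W\}$. Consider the event
$$\|\widehat R_n-Q_1\|<\epsilon,\qquad\tau\le n+\epsilon n,\qquad\|R_{\ell-n}(T^\tau\mathbf x)-Q'\|<2\epsilon.$$
By (4.1) and the strong Markov property, for all $x\in U$ it has $\mathbb P_x$-probability at least
$$e^{-n(\mathsf H(Q_1)+\epsilon)}\,e^{-(\ell-n)(h'+2\epsilon)}.$$
We have $\ell R_\ell(\mathbf x)=nR_n(\mathbf x)+(\ell-n)R_{\ell-n}(T^n\mathbf x)$. So on this event, (2.2) gives $\|R_\ell-Q\|\le3\epsilon+O(1/\ell)$.

Hence $J(U,Q,4\epsilon)\ge-\sum t_i\mathsf H(Q_i)-2\epsilon$. Since $\epsilon$ is arbitrary, the lemma follows. ∎

**Proof of Theorem 1.** Let $\mathsf H_\mu(Q)<\infty$. Draw $Q_1,Q_2,\dots$ independently from the ergodic decomposition of $Q$. By (E3) and the law of large numbers, almost surely
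$$\frac1m\sum_{i\le m}Q_i\to Q,\qquad\frac1m\sum_{i\le m}\mathsf H(Q_i)\to\mathsf H(Q).$$
By admissibility and Lemma 2.2, almost surely all the classes $C(Q_i)$ lie in $\mathcal A(\mu)$ and are pairwise comparable. Fix such a sample.

Given $\epsilon>0$, take $m$ so large that both averages are within $\epsilon$ of their limits. Reorder $Q_1,\dots,Q_m$ so that Lemma 5.1 applies to their average. The resulting set $U$ meets $\mathcal A(\mu)$, so $\mathbb P_\mu(x_k\in U)>0$ for some $k$. By the Markov property and (2.2),
$$\liminf_{n\to\infty}\frac1n\log\mathbb P_\mu(\|R_n-Q\|<3\epsilon)\ge-\mathsf H(Q)-2\epsilon.$$

Together with Proposition 3.2, this shows that $\underline s=\overline s=-\mathsf H_\mu$ everywhere. The lower bound for open sets follows.

The function $\overline s$ is upper semicontinuous by its definition. By Lemma 2.2, $\mathsf H_\mu$ is infinite outside the compact set $\mathcal K=\mathcal P(K^{\mathbb N})$. So $\mathsf H_\mu$ is a good rate function.

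Now let $\Gamma$ be closed and $c<\inf_\Gamma\mathsf H_\mu$. Cover $\Gamma\cap\mathcal K$ by finitely many open balls, each of which contains $R_n$ with probability at most $e^{-cn}$ for large $n$. The rest of $\Gamma$ lies at positive distance from $\mathcal K$. By (A) and (2.2), it contains $R_n$ with probability zero for large $n$. This proves the upper bound.

The LDP for $L_n$ follows from the contraction principle, because admissibility depends only on $\sigma_Q$. ∎

**Proof of Theorem 2.** (1) Suppose that a class $C$ carries a measure with $I(\sigma)\le h$. By (E3), $C=C(Q)$ for some ergodic $Q$ with $\mathsf H(Q)\le h+1$. Let $y_C\in C\cap K$ and $r=r(h+1,1)$ be given by Proposition 4.1.

Take $W$ in (4.1) to be any neighbourhood of $y_C$. This shows that $x\to y_C$ whenever $d(x,y_C)<r$. So the points $y_C$ of distinct classes are at distance at least $r$ from each other. As $K$ is compact, there are finitely many of them.

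(2) This follows from (1), (E3) and Lemma 2.2.

(3) By Varadhan's lemma, the limit equals $\sup_Q\big(\int V\,d\sigma_Q-\mathsf H_\mu(Q)\big)$. A measure carried by one class $C\subset\mathcal A(\mu)$ is admissible. Conversely, by (E3) and Lemma 2.2, the supremum may be restricted to such measures. This gives the formula with a supremum over classes.

The limit is at least $\inf V$. So only classes carrying a measure with $I(\sigma)\le\sup V-\inf V+1$ can contribute. By (1), these form a finite family that does not depend on $\mu$. ∎

**Remark 5.2 (The irreducible case).** If $X$ is compact and consists of one class, every measure is admissible. The entropy bound in Proposition 3.2 is uniform in $\mu$. The lower bound is uniform too, because finitely many of the sets $W$ in (5.1) cover $X$. So the proof contains the uniform LDP of [CX], now at the process level and under the weaker hypothesis (S).

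**Remark 5.3 (Neither (S) nor (L) can be dropped).** The deterministic doubling map of the circle satisfies (A) and (L). It has orbits along which $L_n$ does not converge, and these obey no LDP.

For (L), take $X=\{0,2\}\cup\{2^{-k}:k\ge0\}$, with $0$ and $2$ fixed. From $2^{-k}$ the chain moves to $2^{-k-1}$, except that it jumps to $2$ with probability $2^{-k}$ when $k$ is a factorial. Then (A) and (S) hold. Start from $1$. For $n=2(j!+1)$, the event $L_n(\{2\})=1/2$ has probability at least $c\,2^{-n/2}$. For $n=10\,j!$ with $j$ large, the event $L_n(\{2\})\in(1/4,3/4)$ is impossible. So there is no LDP.

## 6. Proof of Theorem 3

Let $X$ and $\mathcal E$ be separable real Banach spaces, and let $S:X\times\mathcal E\to X$ be of class $C^1$. Consider the Feller chain $x_{n+1}=S(x_n,\eta_n)$, where the $\eta_n$ are independent copies of $\zeta(\theta)$ and
$$\zeta(t)=\sum_{j\ge1}t_j\psi_j,\qquad\psi_j\in\mathcal E.$$
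We assume that this series converges uniformly on the cube $\{t:|t_j|\le1\text{ for all }j\}$. The $\theta_j\in[-1,1]$ are independent and have densities. Let $\lambda$ be the law of $\theta$.

**Proposition 6.1.** *Let $K\subset X$ be compact and $q_0<1$. Suppose that for every $y\in K$ and $\lambda$-a.e. $t$ there are $N$ and $C$ with the following property. For each $v\in X$, some $\tau\in\mathbb R^N$ satisfies $|\tau|\le C\|v\|$ and*
$$\big\|D_xS(y,\zeta(t))\,v+D_\zeta S(y,\zeta(t))\,\zeta(\tau)\big\|\le q_0\|v\|.\tag{6.1}$$
*Then (L) holds, and (S) holds for every $q\in(q_0,1)$.*

*Proof.* The image $E$ of the cube under $\zeta$ is compact. So $DS$ is bounded on a uniform neighbourhood of $K\times E$. Driving both points with the same noise gives (L).

Suppose that (S) fails. Then there are $\gamma>0$, points $y_n\in K$ and vectors $v_n\to0$ such that no coupling at $(y_n+v_n,y_n)$ has the required property. We may assume that $y_n\to y$.

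For a.e. $t$, apply (6.1) at $(y,t)$ to each $v_n$. This gives vectors $\tau_n\in\mathbb R^N$ with $|\tau_n|\le C\|v_n\|$, where $N$ and $C$ do not depend on $n$. By continuity of $DS$ at $(y,\zeta(t))$, the point $t$ has an open neighbourhood $O_t$ in the cube such that, for large $n$,
$$\|S(y_n+v_n,\zeta(t'+\tau_n))-S(y_n,\zeta(t'))\|\le q\|v_n\|\qquad\text{for all }t'\in O_t.\tag{6.2}$$

Finitely many of the $O_t$ cover a set of measure greater than $1-\gamma/2$. Replace them by disjoint Borel subsets $O^1,\dots,O^m$ with the same union, and let $\tau_n^1,\dots,\tau_n^m$ be the corresponding shifts. Define $\Theta_n(t')=t'+\tau_n^i$ on $O^i$, and $\Theta_n(t')=t'$ elsewhere.

Each measure $1_{O^i}\lambda$ has an integrable density with respect to the product of Lebesgue measure in the shifted coordinates and the law of the other coordinates. Translations are continuous in $L^1$. Hence $(\Theta_n)_*\lambda\to\lambda$ in total variation.

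By maximal coupling, there is a random variable $\theta'_n$ with law $\lambda$ such that $\Pr(\theta_n'\ne\Theta_n(\theta))\to0$. Drive $y_n+v_n$ by $\zeta(\theta_n')$, and drive $y_n$ by $\zeta(\theta)$. By (6.2), for large $n$ this coupling fails to squeeze with probability less than $\gamma$. This is a contradiction. ∎

We now check the three cases. In each of them $S$ is the time-one map.

**Case (a).** We may assume that $s\le1/4$. Take $\mathcal E=L^2(0,1;H^1)$. The map $S$ is smooth, since $H^1$ is an algebra and the nonlinearity is polynomial. The total force $f+\eta$ is bounded in $L^2(0,1;H^{1+s})$ in terms of $\mathbf B$, $\chi$ and $f$. We use two deterministic results of Chen, Xiang, Zhang and Zhao.

- *Asymptotic compactness* [CXZZ, Theorem 2.1]. Given such a bound on the force over all unit time intervals, there is a bounded set $\mathscr B\subset H^{1+s}$ such that
$$\operatorname{dist}_{H^1}(u(t),\mathscr B)\le C(1+E(u_0))e^{-ct}$$
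for all $u_0\in H^1$. Here $E(u_0)$ is the $H^1$ energy.
- *Stabilization along trajectories* [CXZZ, §4]. Given a bound on $y$ in $H^{1+s}$ and on the force $\zeta$ in $L^2(0,1;H^{1+s})$, there are $N$, $q_0<1$ and an equivalent norm on $H^1$ with the following property. For each such $(y,\zeta)$ there is a bounded real-linear map $\Phi:H^1\to\operatorname{span}_{\mathbb C}\{\chi\alpha_je_k:j,|k|\le N\}$ such that
$$\|S(y+v,\zeta+\Phi v)-S(y,\zeta)\|\le q_0\|v\|$$
for all sufficiently small $v\in H^1$.

The first result gives (A), with $K$ the $H^1$-closure of $\mathscr B$. Differentiating the second at $v=0$ gives (6.1), because $b_{j,k}\ne0$ for $j,|k|\le N$.

**Case (b).** Here $S(u,\zeta)=S_1(u)+\zeta$, where $S_1$ is the time-one map with force $f$. We use three classical properties [KS, §2.1]:

- $S_1$ is of class $C^1$ on $X$;
- $\|S_1(u)\|\le e^{-c\nu}\|u\|+\|f\|_{L^1(0,1;X)}$;
- $S_1$ is Lipschitz from bounded subsets of $X$ into $H^1$.

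So some ball $B_\rho$, with $\rho$ depending on the noise only through $\mathbf B$, absorbs all bounded sets. Then (A) holds with the compact set $K=\overline{S_1(B_\rho)}+E$.

Let $\Pi_N$ be the orthogonal projection onto the span of $\varphi_1,\dots,\varphi_N$. The embedding of $H^1\cap X$ in $X$ is compact. Hence $\|(1-\Pi_N)DS_1(y)\|\le1/2$ for all $y\in K$, once $N$ is large. The choice $\zeta(\tau)=-\Pi_NDS_1(y)v$ gives (6.1).

**Case (c).** For both equations, the cited papers establish the following. The map $S$ is of class $C^1$, and there is a compact set $K$ satisfying (A). The noise has the form above, with $\operatorname{span}\{\psi_j\}$ dense in $\mathcal E$. For a suitable norm and some $q_1<1$, for every $y\in K$ and a.e. value $\zeta$ of the noise:

- $\|D_xS(y,\zeta)-Z\|\le q_1$ for some compact operator $Z$;
- $D_\zeta S(y,\zeta)$ has dense range.

These are hypotheses (H1), (H2), (H4), (H5) of [CXZ], verified there for the Schrödinger equation. For the Navier–Stokes system they follow from (H$_1$), (H$_3$), (H$_4$) of [KNS], verified in [KNS, §4] on a compact absorbing set.

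Fix $q_0\in(q_1,1)$. The image of the unit sphere under $Z$ is totally bounded. By density, it is covered by finitely many balls of radius $q_0-q_1$ with centres $-D_\zeta S(y,\zeta)\,\zeta(\tau^i)$, where each $\tau^i$ has finite support. By homogeneity, (6.1) holds. This proves Theorem 3. ∎

**Remark 6.2 (Continuous time).** Consider the chain $(u(n),\eta_{n-1})$ on $X\times E$, with the metric $\|u-u'\|^{1/2}+\|\zeta-\zeta'\|$. The coupling in Proposition 6.1 changes the noise by $O(\|v_n\|)=o(\|v_n\|^{1/2})$. So the same proof gives (A), (L) and (S) for this chain. The measure $\frac1n\int_0^n\delta_{u(t)}\,dt$ is a continuous function of its empirical process. It therefore also satisfies an LDP for every initial datum.

## 7. Proof of Theorem 4

We choose strong damping, and a noise that in each unit of time is either almost zero or close to three large kicks. The equation then reduces to a one-dimensional map, similar to Ikeda's model of an optical cavity [Ik].

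Write $\langle\cdot\rangle$ for the mean over $\mathbb T$. By the intermediate value theorem, fix $\omega\in(2,\pi)$ with $\omega\cos\omega=-\pi/2$. For a constant $a>0$ put
$$\lambda=e^{-a/3},\qquad c_a=\int_0^{1/3}e^{-2at}\,dt,\qquad A=\Big(\frac{\omega}{2c_a\lambda}\Big)^{1/2},\qquad\varepsilon=\lambda A.$$
Let $a\to\infty$ along the sequence for which $c_aA^2=\omega/(2\lambda)$ belongs to $2\pi\mathbb Z$. Then $A\to\infty$, while $\varepsilon^2=\omega a\lambda/(1-\lambda^2)\to0$.

Let $\Phi_a$ be the time-$\frac13$ map of $iu_t+u_{xx}+iau=|u|^2u$.

**Lemma 7.1.** *In $H^1$, uniformly for $w$ in bounded subsets of $H^1$,*
$$\varepsilon^{-1}\Phi_a(\varepsilon w)\to0,\qquad\varepsilon^{-1}\Phi_a(A+\varepsilon w)\to g(w):=e^{-i\omega\operatorname{Re}\langle w\rangle}.$$

*Proof.* By density we may take $w$ smooth. Along a solution put
$$m=\langle|u|^2\rangle,\qquad G=\langle|u_x|^2\rangle+\tfrac12\langle(|u|^2-m)^2\rangle.$$
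The mass and energy identities give
$$m'=-2am,\qquad G'=-2a\langle|u_x|^2\rangle-2a\langle(|u|^2-m)^2\rangle\le-2aG.$$
If $u(0)=\varepsilon w$, then $m+G=O(\lambda^2\varepsilon^2)$ at time $1/3$. This proves the first limit.

Now let $u(0)=A+\varepsilon w$. Then
$$m(0)=A^2+2A\varepsilon\operatorname{Re}\langle w\rangle+O(\varepsilon^2),\qquad G(0)=O(A^2\varepsilon^2).$$
The ratio $G/m$ does not increase. So $v=u/\sqrt m$ satisfies $\langle|v|^2\rangle=1$ and $\langle|v_x|^2\rangle=O(\varepsilon^2)$ at all times. By Poincaré's inequality, $v(t)$ is within $O(\varepsilon)$ in $H^1$ of a constant of modulus one.

Hence $v=e^\psi$ with $\psi$ continuous on $[0,\frac13]\times\mathbb T$, where $\psi(0)=O(\lambda)$ and $\|\psi-\langle\psi\rangle\|_{H^1}=O(\varepsilon)$. We have $v_t=iv_{xx}-i|u|^2v$. Integrating by parts,
$$\frac d{dt}\langle\psi\rangle=i\langle v_x^2/v^2\rangle-im=-im+O(\varepsilon^2).$$
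Moreover,
$$\int_0^{1/3}m\,dt=c_am(0)=c_aA^2+\omega\operatorname{Re}\langle w\rangle+O(\varepsilon^2).$$
Since $c_aA^2\in2\pi\mathbb Z$, we get $v(1/3)\to g(w)$ in $H^1$. Finally, $\sqrt{m(1/3)}=\varepsilon(1+O(\lambda))$. ∎

**Step 1: the limit maps.** We work in the variable $w=u/\varepsilon$. For real $|z|\le1$, let $\Psi_z$ be the time-one map when the constant $A+\varepsilon z$ is added to $u$ at times $0$, $\frac13$ and $\frac23$. Let $\Psi_{\rm off}$ be the unforced time-one map.

Put $g_z(w)=g(w+z)$, and write powers for iterates. By Lemma 7.1, uniformly on bounded sets and in $z$,
$$\Psi_z\to g_z^3,\qquad\Psi_{\rm off}\to0.\tag{7.1}$$
On the real number $s=\operatorname{Re}\langle w\rangle$, the map $g_z$ acts by $f_z(s)=\cos(\omega(s+z))$. The map $f_0$ has the cycle
$$s_0=0\ \mapsto\ s_1=1\ \mapsto\ s_2=\cos\omega\ \mapsto\ 0.$$
Since $f_0'(0)=0$, each $s_i$ is a fixed point of $f_0^3$ with derivative zero.

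Choose $\rho>0$ and then $z_0\in(0,1)$ so small that the intervals $[s_i-\rho,s_i+\rho]$ are disjoint and
$$|f_z^3(s)-s_i|\le\rho/2\qquad\text{whenever }|s-s_i|\le\rho\text{ and }|z|\le z_0.$$
Define three disjoint closed sets
$$B_i=\{w:\|w\|_{H^1}\le\|1\|_{H^1}+1,\ \ |\operatorname{Re}\langle w\rangle-s_i|\le\rho\},\qquad i=0,1,2.$$

**Step 2: a point that leads to both $B_1$ and $B_2$.** The map $h(s)=\omega^{-1}\arccos s$ sends $[0,\pi/(2\omega)]$ into itself. On this interval $f_0\circ h=\mathrm{id}$ and
$$|h'|\le(\omega^2-\pi^2/4)^{-1/2}<1.$$
So $h^j(0)$ converges to a point $s_*$ fixed by $h$ and by $f_0$, and $\xi:=f_0'(s_*)\ne0$. Moreover,
$$\partial_zf_z^3(s_*)\big|_{z=0}=\xi(1+\xi+\xi^2)\ne0.$$
Hence, for some large $j$ and for $i=1,2$, there is $z_i$ with $|z_i|<z_0$ and $f_{z_i}^3(s_*)=h^{3j-i}(0)$. It follows that
$$f_0^{3j}\big(f_{z_i}^3(s_*)\big)=f_0^i(0)=s_i.$$

By (7.1) we can now fix $a$ so large that the following hold.

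- **(P1)** For $i=0,1,2$, the set $\bigcup_{|z|\le z_0}\Psi_z(B_i)$ is at positive distance from the complement of $B_i$. The set $\Psi_{\rm off}(B_i)$ is at positive distance from the complement of $B_0$.
- **(P2)** For $i=1,2$, the point $\Psi_0^j(\Psi_{z_i}(s_*))$ lies in the interior of $B_i$. Here $s_*$ is viewed as a constant function.

**Step 3: from kicks to a noise of type (a).** Replace the kicks by the force $i(A+\varepsilon z)\varphi(t)$, where
$$\varphi=\delta^{-1}\sum_{l=0}^21_{[l/3,\,l/3+\delta]}.$$
Put $c(t)=(A+\varepsilon z)\int_0^t\varphi$. Then $y=u-c$ solves
$$y_t=iy_{xx}-a(y+c)-i|y+c|^2(y+c).$$
As $\delta\to0$, the function $c$ stays bounded and converges in $L^1(0,1)$ to the step function that describes the kicks. Since $H^1$ is an algebra, Gronwall's inequality shows that the time-one maps converge to the kicked ones, uniformly on bounded sets and in $z$. Fix $\delta$ so small that (P1) and (P2) persist.

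Complete $\alpha_1=\varphi/\|\varphi\|_{L^2}$ to an orthonormal basis. Choose $b_{1,0}$ so that $b_{1,0}\alpha_1e_0=2A\varphi$. Choose all other $b_{j,k}$ positive and rapidly decreasing. Give $\theta_{1,0,2}$ a smooth density that is positive at $0$ and has support
$$[-\varrho,\varrho]\ \cup\ \{(A+\varepsilon z)/(2A):|z|\le z_0\},$$
with mass $1/2$ on each interval. Give every other coefficient a smooth density that is supported in $[-\varrho,\varrho]$ and positive at $0$. This gives assertion 1 of the theorem; the mixing is [CXZZ, Main Theorem].

In each period, the noise is within $O(\varrho)$ in $L^2(0,1;H^1)$ of either $0$ or a force $i(A+\varepsilon z)\varphi$ with $|z|\le z_0$. Each alternative has probability $1/2$, and all these forces lie in the support of the noise. The solution map is Lipschitz on bounded sets. So for small $\varrho$, (P1) and (P2) give the following.

1. The sets $\varepsilon B_0$, $\varepsilon(B_0\cup B_1)$ and $\varepsilon(B_0\cup B_2)$ are invariant.
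2. For $u\in\varepsilon B_i$ we have $P(u,\varepsilon B_i)\ge1/2$.
3. From $u_*=\varepsilon s_*$, each of $\varepsilon B_1$ and $\varepsilon B_2$ is reached at time $j+1$ with positive probability.

**Step 4: conclusion.** Let $i\in\{1,2\}$. Started from $u_*$, the chain stays in $\varepsilon B_i$ from time $j+1$ to time $n$ with probability at least $c\,2^{-n}$, for some $c>0$.

Apply the upper bound of Theorem 3 to the closed sets $\{\sigma:\sigma(\varepsilon B_i)\ge1-1/l\}$, and let $l\to\infty$. Since the rate function is good, we obtain a measure $\sigma_i$ with
$$\sigma_i(\varepsilon B_i)=1,\qquad I_{\delta_{u_*}}(\sigma_i)\le\log2.$$

By property 1, no point of $\varepsilon B_1$ is comparable with any point of $\varepsilon B_2$. So the midpoint of $\sigma_1$ and $\sigma_2$ is not admissible, and
$$I_{\delta_{u_*}}\Big(\frac{\sigma_1+\sigma_2}2\Big)=\infty.$$
Thus $I_{\delta_{u_*}}$ is not convex.

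Finally, $\mu_*$ is the limit of the laws of the chain started at $0\in\varepsilon B_0$. Hence $\operatorname{supp}\mu_*\subset\varepsilon B_0$, which is disjoint from the supports of $\sigma_1$ and $\sigma_2$. ∎

## References

[CLXZ] Y. Chen, Z. Liu, S. Xiang, Z. Zhang, *Local large deviations for randomly forced nonlinear wave equations with localized damping*, arXiv:2409.11717.

[CX] Y. Chen, S. Xiang, *Donsker–Varadhan large deviation principle for locally damped and randomly forced NLS equations*, arXiv:2510.24119.

[CXZ] Y. Chen, S. Xiang, Z. Zhang, *Exponential mixing for nonlinear Schrödinger equations perturbed by bounded degenerate noise*, arXiv:2604.05911.

[CXZZ] Y. Chen, S. Xiang, Z. Zhang, J.-C. Zhao, *Exponential mixing for the randomly forced NLS equation*, arXiv:2506.10318.

[Da1] L. Daures, *Large deviations for possibly reducible Markov chains on discrete state spaces*, arXiv:2507.11166.

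[Da2] L. Daures, *Large deviations for non-irreducible Markov chains on Euclidean spaces*, arXiv:2604.21663.

[Di] I. H. Dinwoodie, *Identifying a large deviation rate function*, Ann. Probab. 21 (1993).

[DV] M. D. Donsker, S. R. S. Varadhan, *Asymptotic evaluation of certain Markov process expectations for large time, III and IV*, Comm. Pure Appl. Math. 29 (1976) and 36 (1983).

[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[Ik] K. Ikeda, *Multiple-valued stationary state and its instability of the transmitted light by a ring cavity system*, Opt. Commun. 30 (1979).

[JNPS1] V. Jakšić, V. Nersesyan, C.-A. Pillet, A. Shirikyan, *Large deviations from a stationary measure for a class of dissipative PDEs with random kicks*, Comm. Pure Appl. Math. 68 (2015), 2108–2143.

[JNPS2] V. Jakšić, V. Nersesyan, C.-A. Pillet, A. Shirikyan, *Large deviations and entropy production in viscous fluid flows*, Arch. Ration. Mech. Anal. 240 (2021); arXiv:1902.03278.

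[JW] Y. Jiang, L. Wu, *Large deviations for empirical measures of not necessarily irreducible countable Markov chains with arbitrary initial measures*, Acta Math. Sin. (Engl. Ser.) 21 (2005).

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[KNS] S. Kuksin, V. Nersesyan, A. Shirikyan, *Exponential mixing for a class of dissipative PDEs with bounded degenerate noise*, Geom. Funct. Anal. 30 (2020); arXiv:1802.03250.

[KS] S. Kuksin, A. Shirikyan, *Mathematics of Two-Dimensional Turbulence*, Cambridge University Press, 2012.
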